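\documentclass[11pt, a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarkintro}[theoremintro]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\piA}{\pi^{\A^1}}
\newcommand{\Bl}{{\rm Bl}}
\newcommand{\Tors}{{\rm Tors}}
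\newcommand{\Id}{{\rm Id}}
\newcommand{\pr}{{\rm pr}}

\begin{document}

\title{Blow-ups along rational curves and a motivic Markov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F42, 14P25, 20F10}

\begin{abstract}
We show that no algorithm decides whether two smooth projective rational varieties over $\Q$ are $\A^1$-weakly equivalent, in any dimension at least $13$. This is a motivic counterpart of Markov's theorem on closed manifolds. It shows that the classification problem of Asok and Morel for $\A^1$-connected smooth proper varieties has no effective solution in general. The undecidable instances are blow-ups of a single rational variety along smooth rational curves. We also obtain a smooth projective rational variety whose $\A^1$-fundamental group contains a finitely generated group with unsolvable word problem.
\end{abstract}

\maketitle

\tableofcontents

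\setlength{\parskip}{4pt plus 2pt minus 2pt}

\section{Introduction}

The purpose of this article is to show that smooth projective rational varieties cannot be classified algorithmically up to $\A^1$-weak equivalence. Asok and Morel \cite{AM} posed the problem of classifying smooth proper varieties in the $\A^1$-homotopy category of \cite{MV}. They proposed to attack it for $\A^1$-connected varieties along the lines of surgery theory. Smooth projective rational varieties are the basic examples of $\A^1$-connected varieties. Our proof has three ingredients: Mihailova's subgroups of a product of two free groups, polynomial isotopies of a punctured affine plane, and the homotopy invariance of a blow-up under motions of its center.

\begin{theoremintro}
\label{theorem intro main}
Let $n \geq 13$. There is no algorithm which, given two smooth projective rational varieties of dimension $n$ over $\Q$, decides whether they are $\A^1$-weakly equivalent. This remains true if the equivalence is sought over any fixed formally real field. It also remains true if the input is restricted to blow-ups of one suitable fixed variety along smooth rational curves.
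\end{theoremintro}

\begin{remarkintro}
The classification problem has been solved for some families of small dimension. Asok and Morel \cite{AM} classify the smooth proper rational surfaces over an algebraically closed field by their $\A^1$-fundamental sheaves. Asok, Kebekus and Wendt \cite{AKW} treat projectivizations of rank two vector bundles on the projective plane. In both cases the answer is given by computable numerical invariants. By Theorem \ref{theorem intro main}, there is no answer of this kind in high dimensions over $\Q$. Nor is there one over the field of real algebraic numbers, although the first order theory of that field is decidable.
\end{remarkintro}

\begin{remarkintro}
Markov \cite{Markov} proved that closed manifolds of dimension at least $4$ cannot be classified algorithmically, either up to homeomorphism or up to homotopy equivalence. Like him, we rely in the end on the unsolvability of the word problem \cite{Novikov, Boone}, and we tell manifolds apart by their fundamental groups. Our manifolds are real loci, and it is standard that an $\A^1$-weak equivalence induces a homotopy equivalence of real loci. The converse is false, so Theorem \ref{theorem intro main} does not follow by choosing real algebraic models of Markov's manifolds. The difficulty is to produce an $\A^1$-weak equivalence of projective varieties out of a relation in a group.
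\end{remarkintro}

Let us describe how this is done. Let $G$ be a finitely presented quotient of a free group $F$, and let $P \subset F \times F$ be the fiber product over $G$. Mihailova \cite{Mihailova} observed that $P$ is finitely generated and that membership in $P$ encodes the word problem of $G$. In Section \ref{section variety} we realize $F \times F$ by polynomial loops in a rational variety $Y$. We then find a smooth hypersurface $Z \subset Y$ which contains loops generating $P$, and whose real locus carries no other element of $F \times F$. Let $Y_G$ be the blow-up of $Y \times \P^1$ along $Z \times \{0\}$.

A word $w$ determines two rational curves in $Y_G$. The first is tangent to the exceptional divisor. The second crosses it, runs through the loop $(w,1)$, and crosses it again. If $(w,1) \in P$, one crossing can be slid along $Z$ until it meets the other. This motion, which is the core of the proof, is written down in Section \ref{section curves}. It is defined only after pulling the curves back to an affine bundle over $\P^1$. We show in Section \ref{section blowups} that this is enough to compare the blow-ups along the two curves. In Section \ref{section main} we arrive at the following sharper form of Theorem \ref{theorem intro main}.

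\begin{theoremintro}
\label{theorem intro precise}
Let $G$ be a group with a finite presentation on generators $x_1, \ldots, x_r$, where $r \geq 1$. There exist a smooth projective rational variety $Y_G$ of dimension $9$ over $\Q$ and an algorithm which attaches to every word $w$ in the $x_i^{\pm 1}$ two morphisms
\[
f_{w,0},\, f_{w,1}: \P^1 \to Y_G
\]
with the following property. Let $m \geq 4$, let $\iota: \P^1 \to \P^m$ be the standard conic, and let $X_{w,i}$ be the blow-up of $Y_G \times \P^m$ along the image of $(f_{w,i}, \iota)$. Then, for any formally real field $K$, the following conditions are equivalent:
\begin{enumerate}[label=$(\alph*)$]
\item $w = 1$ in $G$;
\item $f_{w,0}$ and $f_{w,1}$ are equal in the $\A^1$-homotopy category over $K$;
\item $X_{w,0}$ and $X_{w,1}$ are $\A^1$-weakly equivalent over $K$;
\item $X_{w,0}(\R)$ and $X_{w,1}(\R)$ have isomorphic fundamental groups.
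\end{enumerate}
\end{theoremintro}

By the blow-up formula, all the varieties $X_{w,i}$ have isomorphic integral Chow motives. The undecidability comes from the $\A^1$-fundamental group, as the next result makes explicit.

\begin{theoremintro}
\label{theorem intro word}
There is a smooth projective rational variety $X$ of dimension $9$ over $\Q$ such that $\piA_1(X)(\Q)$ contains a finitely generated subgroup with unsolvable word problem.
\end{theoremintro}

\begin{remarkintro}
We have not tried to optimize the dimensions. Real points are essential to the argument, and we make no claim about algebraically closed base fields. The equivalences that we construct pass through non-proper varieties, so we make no claim about the finer relation of $\A^1$-$h$-cobordism either.
\end{remarkintro}

\subsubsection*{\bf Conventions and notation} \hfill

All fields have characteristic $0$. Smooth schemes are separated and of finite type, and sheaves and torsors refer to the Nisnevich topology. We write $\sH(k)$ for the unstable, unpointed $\A^1$-homotopy category over $k$. An \emph{equivalence} of spaces is an $\A^1$-weak equivalence. A variety over $\Q$ is \emph{rational} if it is birational over $\Q$ to a projective space. As the input of an algorithm, a projective variety is given by homogeneous equations.

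A \emph{naive homotopy} between morphisms $W \to X$ is a morphism $W \times \A^1 \to X$ restricting to them at $0$ and $1$. A \emph{naive loop} is a morphism $\A^1 \to X$ taking $0$ and $1$ to the base point. Over $\Q$, it defines an element of $\piA_1(X)(\Q)$. Its restriction to $[0,1]$ defines an element of $\pi_1(X(\R))$. Paths are composed from right to left.

We denote by $J_m \subset \P^m \times (\P^m)^\vee$ the complement of the incidence divisor. This is Jouanolou's device: $J_m$ is affine, and $\pr: J_m \to \P^m$ is a torsor under a vector bundle, trivial over each standard chart. We identify $J_1$ with the complement of the diagonal in $\P^1 \times \P^1$. The standard conic is $\iota(s) = (1:s:s^2:0:\cdots:0)$. Its image is denoted by $C$, and the inverse image of $C$ in $J_m$ by $J_C$.

\section{Blow-ups in \texorpdfstring{$\A^1$}{A1}-homotopy theory}
\label{section blowups}

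In this section we work over a field $k$. We show that, under suitable hypotheses, moving the center of a blow-up does not change its $\A^1$-homotopy type. Blow-ups in families were used by Asok and Morel to construct $\A^1$-$h$-cobordisms; compare \cite[Section 3]{AM}.

\subsection{Preliminaries} \hfill

For a sheaf of groups $\pi$, let $\Tors_\pi(X)$ be the groupoid of $\pi$-torsors on $X$. We will use the following known facts.

\begin{enumerate}[label=(F\arabic*)]
\item \label{F connected} For a smooth scheme $X$ and a finitely generated field extension $L/k$, the map $X(L) \to \piA_0(X)(L)$ is surjective \cite[\S 2, Corollary 3.22]{MV}. If its target is a point for every $L$, then $X$ is $\A^1$-connected \cite[Lemma 6.1.3]{Morel-connectivity}. Smooth proper rational varieties are $\A^1$-connected \cite[Theorem 2.3.6]{AM}.

\item \label{F cover} If $\pi$ is strongly $\A^1$-invariant, then $\Tors_\pi(X) \simeq \Tors_\pi(X \times \A^1)$ for every smooth $X$. Suppose that $X$ is pointed and $\A^1$-connected. Then $\piA_1(X)$ is strongly $\A^1$-invariant, and isomorphism classes of pointed $\pi$-torsors on $X$ correspond to homomorphisms $\piA_1(X) \to \pi$. The torsor corresponding to an isomorphism is $\A^1$-simply connected. See \cite[Theorem 1.9 and Section 7.1]{Morel-book}.

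\item \label{F Whitehead} A map of pointed $\A^1$-simply connected spaces is an equivalence if it induces an equivalence of $S^1$-suspension spectra \cite[Section 2]{WW}, \cite{ABH}.

\item \label{F localization} Let $X \to X'$ be a morphism of smooth schemes over $\A^1_k$. Suppose that its restrictions over $\G_m$ and over $0$ are equivalences relative to these two bases. Then it is an equivalence over $\A^1_k$, and hence over $k$. This follows from the localization theorem \cite[\S 3, Theorem 2.21]{MV}.

\item \label{F real} Let $K$ be formally real. Smooth $\Q$-schemes that are isomorphic in $\sH(K)$ have homotopy equivalent real loci. Morphisms of smooth $\Q$-schemes that are equal in $\sH(K)$ induce homotopic maps on real loci.
\end{enumerate}

For $K \subset \R$, the last fact is the existence of the real realization functor \cite[Section 5]{DI}. In general, the isomorphism or the equality is already defined over a finitely generated subfield of $K$ \cite[Appendix C]{Hoyois}. A finitely generated formally real field embeds in $\R$.

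We also need homotopy purity after pullback to a torsor. Let $T$ be smooth and let $\widetilde T \to T$ be a torsor under a sheaf of groups $\pi$. For a smooth $k$-scheme $O$ with a morphism to $T$, we write $O^\sim$ for the sheaf $O \times_T \widetilde T$.

\begin{lemma}
\label{lemma purity}
Let $A \subset T$ be a smooth closed subscheme with normal bundle $N$. There is an equivalence
\[
T^\sim/(T-A)^\sim \simeq N^\sim/(N-A)^\sim,
\]
natural for pullback along morphisms transversal to $A$.
\end{lemma}

\begin{proof}
Let $D$ be the deformation of $T$ to the normal bundle of $A$. It comes with morphisms of pairs over $T$
\[
(T,A) \to (D, A \times \A^1) \leftarrow (N,A).
\]
It suffices to show that both induce equivalences on the corresponding quotients. If the torsor is trivial, the two maps are the smash products with $\pi_+$ of the equivalences in the purity theorem \cite[\S 3, Theorem 2.23]{MV}. In general, choose a Nisnevich covering of $T$ that trivializes the torsor. The formation of $D$ commutes with \'etale base change. Hence each quotient is the homotopy colimit of the corresponding quotients over the \v{C}ech nerve of the covering, and the claim follows.
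\end{proof}

\subsection{Moving the center of a blow-up} \hfill

Let $T$ be smooth, let $A$ be smooth and affine, and let $A \times \A^1 \hookrightarrow T \times \A^1$ be a closed immersion over $\A^1$. Let $U$ be its open complement. For $\lambda \in k$, let $A_\lambda \subset T$ and $U_\lambda = T - A_\lambda$ be the fibers over $\lambda$.

\begin{proposition}
\label{proposition moving}
Suppose that $T$, $U$ and $U_\lambda$ are $\A^1$-connected, and that $U_\lambda \to T$ and $U \to T$ induce isomorphisms on $\piA_1$. Then the inclusions
\[
U_\lambda \to U \qquad \text{and} \qquad \Bl_{A_\lambda} T \to \Bl_{A \times \A^1}(T \times \A^1)
\]
are equivalences.
\end{proposition}

\begin{proof}
Choose a base point in $U_\lambda(k)$, which is nonempty by \ref{F connected}. Put $\pi = \piA_1(T)$ and let $\widetilde T \to T$ be the torsor corresponding to the identity of $\pi$. By \ref{F cover}, the sheaves $U_\lambda^\sim$ and $U^\sim$ are $\A^1$-simply connected.

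Let $N$ be the normal bundle of $A \times \A^1$. Its restriction $N_\lambda$ is the normal bundle of $A_\lambda$. Vector bundles on $A \times \A^1$ are extended from the smooth affine scheme $A$ by Lindel's theorem \cite{Lindel}, so $N \cong N_\lambda \times \A^1$. The pullback of $\widetilde T$ to $A \times \A^1$ is also extended from $A$, by \ref{F cover}. Lemma \ref{lemma purity} therefore identifies the map
\[
\widetilde T/U_\lambda^\sim \longrightarrow (\widetilde T \times \A^1)/U^\sim
\]
with the inclusion of a pointed space into its smash product with $\A^1_+$. It is thus an equivalence, and so is $\widetilde T \to \widetilde T \times \A^1$. Comparing cofiber sequences, we see that $U_\lambda^\sim \to U^\sim$ induces an equivalence of $S^1$-suspension spectra. It is an equivalence by \ref{F Whitehead}. Passing to homotopy orbits under $\pi$ shows that $U_\lambda \to U$ is an equivalence.

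Now let $\sI$ be the ideal of $A \times \A^1$, and put $\sI^j = \sO$ for $j \leq 0$. The deformation to the normal bundle is the relative spectrum of $\bigoplus_{j \in \Z} \sI^j t^{-j}$. Let $D^\circ$ be the complement in it of the zero locus of $\sI t^{-1}$. The grading makes $D^\circ$ a $\G_m$-torsor over $\Bl_{A \times \A^1}(T \times \A^1)$. The function $t$ makes it a smooth scheme over $\A^1$, equal to $U \times \G_m$ over $\G_m$. Its fiber over $0$ is the complement $N^\times$ of the zero section of $N$.

The same construction for $A_\lambda \subset T$ gives a $\G_m$-equivariant inclusion $D_\lambda^\circ \to D^\circ$. Over $\G_m$ it is $U_\lambda \times \G_m \to U \times \G_m$. Over $0$ it is $N_\lambda^\times \to N^\times \cong N_\lambda^\times \times \A^1$. By \ref{F localization} it is an equivalence, and we conclude by passing to homotopy orbits under $\G_m$.
\end{proof}

\subsection{Blow-ups along graphs} \hfill

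From now on $m \geq 4$. The next lemma verifies the hypotheses of Proposition \ref{proposition moving} in our situation. Its assertion about $\piA_1$ is of the same kind as the excision theorem of Asok and Doran \cite{AD}, and it has a short direct proof here.

\begin{lemma}
\label{lemma excision}
Let $B$ be smooth and $\A^1$-connected, and let $A$ be a closed subset of $B \times J_C$. Then $U = (B \times J_m) - A$ is $\A^1$-connected, and the inclusion $U \to B \times J_m$ induces an isomorphism on $\piA_1$.
\end{lemma}

\begin{proof}
Put $T = B \times J_m$, and let $y_0, \ldots, y_m$ be the homogeneous coordinates of $\P^m$. For $i = 0,2$, let $O_i \subset T$ be the inverse image of the chart $y_i \neq 0$. These two charts cover $C$, and in each of them $C$ is a parabola. Hence there are isomorphisms
\[
O_i \cong B_i \times \A^{m-1}
\]
which take $O_i \cap (B \times J_C)$ to $B_i \times \{0\}$.

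Over any extension of $k$, two rational points of $\P^m - C$ can be joined to a general third point by lines missing $C$. So $\P^m - C$ is $\A^1$-connected, and so is the open subset $B \times (J_m - J_C)$ of $U$. Any other field-valued point of $U$ has the form $(b,0)$ in some $O_i$. An affine line in $\{b\} \times \A^{m-1} \subset U$ joins it to that open subset. Thus $U$ is $\A^1$-connected by \ref{F connected}.

By \ref{F cover} and the Yoneda lemma, it remains to show that $\Tors_\pi(T) \to \Tors_\pi(U)$ is an equivalence for every strongly $\A^1$-invariant $\pi$. Put $c = m-1 \geq 3$. The space $\A^c - \{0\}$ is equivalent to a double simplicial suspension. For smooth $B'$, the presheaf $\Tors_\pi(B' \times -)$ is an $\A^1$-invariant sheaf of groupoids. Hence
\[
\Tors_\pi(B') \simeq \Tors_\pi(B' \times (\A^c - \{0\})).
\]
If $A' \subset B'$ is closed, the complement of $A' \times \{0\}$ in $B' \times \A^c$ is the union of $B' \times (\A^c - \{0\})$ and $(B' - A') \times \A^c$. Gluing torsors along this covering gives
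\begin{equation}
\label{equation product}
\Tors_\pi(B' \times \A^c) \simeq \Tors_\pi\big((B' \times \A^c) - (A' \times \{0\})\big).
\end{equation}

Let $A_\infty \subset A$ be the part lying over $\iota(\infty)$. It is contained in $O_2$. By \eqref{equation product} for $O_2$ and the covering $T = O_2 \cup (T - A_\infty)$, we have $\Tors_\pi(T) \simeq \Tors_\pi(T - A_\infty)$. By \eqref{equation product} for $O_0$ and the covering $T - A_\infty = O_0 \cup U$, we have $\Tors_\pi(T - A_\infty) \simeq \Tors_\pi(U)$.
\end{proof}

\begin{corollary}
\label{corollary graphs}
Let $B$ be smooth and $\A^1$-connected. For $f: \P^1 \to B$, let $X(f)$ be the blow-up of $B \times \P^m$ along the image of $(f,\iota)$. Suppose that the morphisms $f_0 \circ \pr$ and $f_1 \circ \pr$ from $J_1$ to $B$ are joined by a chain of naive homotopies. Then $X(f_0)$ and $X(f_1)$ are isomorphic in $\sH(k)$.
\end{corollary}

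\begin{proof}
For a morphism $h: J_C \to B$, let $X'(h)$ be the blow-up of $B \times J_m$ along the graph of $h$. Consider a naive homotopy $J_C \times \A^1 \to B$ from $h$ to $h'$. Its graph is a closed immersion of $J_C \times \A^1$ into $B \times J_m \times \A^1$. Lemma \ref{lemma excision}, applied to $B$ and to $B \times \A^1$, shows that Proposition \ref{proposition moving} applies for $\lambda = 0,1$. So $X'(h) \cong X'(h')$ in $\sH(k)$.

Identify $C$ with $\P^1$, and let $h_i$ be the composite of $J_C \to \P^1$ with $f_i$. Since $J_C$ is affine and $J_1 \to \P^1$ is a torsor under a line bundle, there is a morphism $J_C \to J_1$ over $\P^1$. Hence $h_0$ and $h_1$ are joined by a chain of naive homotopies. Finally, blowing up commutes with flat base change, so $X'(h_i) \to X(f_i)$ is a pullback of $J_m \to \P^m$. It is therefore an equivalence.
\end{proof}

\section{A rational variety associated with a finitely presented group}
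\label{section variety}

For the rest of the article the base field is $\Q$. We fix a presentation
\[
G = \langle x_1, \ldots, x_r \mid \rho_1, \ldots, \rho_q \rangle, \qquad r \geq 1,
\]
and we let $F$ be the free group on $x_1, \ldots, x_r$.

\subsection{Polynomial isotopies of a punctured plane} \hfill

Let $(x,z)$ be coordinates on $\A^2 \subset \P^1 \times \P^1$. Let $S$ be the blow-up of $\P^1 \times \P^1$ at the points $(1,0), \ldots, (r,0)$. Let $S^\circ \subset S$ be the complement of these points in $\A^2$, with base point $o_S = (0,1)$. Put $d(x) = \prod_{i=1}^r (x-i)$. The shears
\[
\mathsf{H}(c): (x,z) \mapsto (x + cz,\, z), \qquad \mathsf{V}(c): (x,z) \mapsto (x,\, z + c\, d(x))
\]
fix the points $(i,0)$, so they are automorphisms of $S^\circ$. With $\xi_i = i + \frac12$, set
\[
\gamma_{x_i}(t) = \mathsf{V}\Big(\frac{2t}{d(0)}\Big) \circ \mathsf{H}(\xi_i t) \circ \mathsf{V}\Big(\frac{-2t}{d(\xi_i)}\Big) \circ \mathsf{H}(\xi_i t).
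\]
At $t=1$ the four factors move $o_S$ around the corners of the rectangle
\[
R_i: \quad (0,1) \mapsto (\xi_i,1) \mapsto (\xi_i,-1) \mapsto (0,-1) \mapsto (0,1).
\]
We extend this definition to a homomorphism $u \mapsto \gamma_u(t)$ from $F$ to the group of automorphisms of $S^\circ \times \A^1$ over $\A^1$. Then $\gamma_u(0) = \Id$ and $\gamma_u(1)\, o_S = o_S$ for every $u \in F$. Thus $t \mapsto \gamma_u(t)\, o_S$ is a naive loop.

\begin{lemma}
\label{lemma loops}
These loops define homomorphisms $F \to \piA_1(S^\circ)(\Q)$ and $F \to \pi_1(S(\R))$. The second one is injective.
\end{lemma}

\begin{proof}
Consider the morphism $\A^2 \to S^\circ$ given by $(t_1,t_2) \mapsto \gamma_u(t_1)\gamma_v(t_2)\, o_S$. On the diagonal it is the loop of $uv$. On the broken path through $(0,0)$, $(0,1)$ and $(1,1)$ it is the loop of $v$ followed by that of $u$. As $\A^2$ is contractible in both senses, the two maps are homomorphisms.

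In the same way, giving separate parameters to the four factors of $\gamma_{x_i}$ shows that the real loop of $x_i$ is homotopic to $R_i$. The union of the rectangles $R_i$ is a deformation retract of $S^\circ(\R)$, and they form a free basis of its fundamental group. Now $S^\circ(\R)$ also retracts by deformation onto a closed disc with $r$ holes. The surface $S(\R)$ is obtained from this disc by attaching $r$ M\"obius bands and a torus with one hole. Each boundary circle injects on fundamental groups into both adjacent pieces. The injectivity now follows from van Kampen's theorem.
\end{proof}

\subsection{A hypersurface carrying Mihailova's subgroup} \hfill

Put
\[
Y = S \times S \times \P^4, \qquad Y^\circ = S^\circ \times S^\circ \times \A^4 \subset \A^8, \qquad o = (o_S, o_S, 0).
\]
The symbol $+$ will denote translation in the factor $\A^4$ of $Y^\circ$. For $g = (u,v) \in F \times F$, define a family of automorphisms of $Y^\circ$ by
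\[
\theta_g(s) = \gamma_u(s^2) \times \gamma_v(s^2) \times \Id.
\]
We have
\begin{equation}
\label{equation theta}
\theta_{gg'}(s) = \theta_g(s)\, \theta_{g'}(s), \qquad \theta_g(s) \equiv \Id \bmod s^2, \qquad \theta_g(1)\, o = o.
\end{equation}
By Lemma \ref{lemma loops}, we may regard $F \times F$ as a subgroup of $\pi_1(S(\R)^2)$. The \emph{class} of a loop in $Y(\R)$ based at $o$ will mean its image in $\pi_1(S(\R)^2)$.

\begin{lemma}
\label{lemma arcs}
Extend $s \mapsto \theta_g(s)\, o$ to a morphism $\P^1 \to Y$. The arc $[0,1] \subset \P^1(\R)$ maps to a loop of class $g$. The complementary arc, running from $1$ through $\infty$ to $0$, maps to a loop of class $g^{-1}$.
\end{lemma}

\begin{proof}
The first assertion is clear. The morphism factors through $s \mapsto s^2$, which maps $\P^1(\R)$ onto the interval $[0,\infty]$. So the whole circle is null-homotopic.
\end{proof}

Let $P \subset F \times F$ be the subgroup of pairs whose two entries have the same image in $G$. It is generated by the elements $(x_i,x_i)$ and $(\rho_j,1)$, and
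\begin{equation}
\label{equation Mihailova}
(w,1) \in P \quad \Longleftrightarrow \quad w = 1 \text{ in } G.
\end{equation}
Let $p_1, \ldots, p_l$ be the list of these generators and their inverses. For $1 \leq j \leq l$, put
\[
\nu_j(s) = \big(s(s-1),\ s^2(s-1),\ j s^2(s-1),\ 0\big) \in \A^4, \qquad \delta_j(s) = \theta_{p_j}(s)\, o + \nu_j(s).
\]
Each $\delta_j$ extends to a morphism $\P^1 \to Y$. Let $\Lambda \subset Y$ be the union of their images, with its reduced structure.

\begin{proposition}
\label{proposition hypersurface}
There exist a smooth hypersurface $Z \subset Y$ over $\Q$ containing $\Lambda$, and a connected open set $\sN \subset Y(\R)$ containing $Z(\R)$, such that every loop in $\sN$ based at $o$ has its class in $P$.
\end{proposition}

\begin{proof}
The curves $\nu_j$ are nodal cubics in $\P^4$. Each is injective on geometric points, except that $\nu_j(0) = \nu_j(1) = 0$. Two of them meet only at $0$, as one sees from the second and third coordinates. Hence $\Lambda(\R)$ is a graph with the single vertex $o$ and $2l$ edges. By Lemma \ref{lemma arcs}, its edges have the classes $p_j^{\pm 1}$. The semialgebraic pair $(Y(\R), \Lambda(\R))$ can be triangulated. So $\Lambda(\R)$ is a deformation retract of an open neighborhood $\sN$, and all loops in $\sN$ based at $o$ have their class in $P$.

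Let $\sI$ be the ideal of $\Lambda$. Choose a very ample line bundle $L$ such that $\sI \otimes L$ is generated by global sections $\phi_i$, and put $\Sigma = H^0(Y, \sI \otimes L^{\otimes 2})$. We claim that a general member of $\Sigma$ is smooth; compare \cite{KA}. Away from $\Lambda$ this is Bertini's theorem. At a geometric point $y$ of $\Lambda$, the members of $\Sigma$ span $(\sI_y + \mathfrak m_y^2)/\mathfrak m_y^2$. This space has dimension $7$ if $\Lambda$ is smooth at $y$. It is nonzero at the finitely many other points, because $\Lambda$ lies in the smooth divisor $S \times S \times \P^3$. A dimension count now proves the claim.

The sections in $\Sigma \otimes \R$ that have no zero on the compact set $Y(\R) - \sN$ form an open set. It is nonempty, since it contains $\sum_i \phi_i^2$. It therefore contains a $\Q$-point of the dense Zariski open set of smooth members. We let $Z$ be the zero scheme of that section.
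\end{proof}

\begin{definition}
We fix $Z$ and $\sN$ as in Proposition \ref{proposition hypersurface}. We define $Y_G$ to be the blow-up of $Y \times \P^1$ along $Z \times \{0\}$, and we denote its exceptional divisor by $E$.
\end{definition}

The variety $Y_G$ is smooth, projective and rational of dimension $9$. We will construct morphisms into it as follows. Let $W$ be smooth and let $(h,e): W \to Y \times \P^1$ be a morphism. We call it \emph{admissible} if $e^{-1}(0)$ is a Cartier divisor which $h$ maps into $Z$ scheme-theoretically. In that case the inverse image of $Z \times \{0\}$ is $e^{-1}(0)$. Hence $(h,e)$ has a unique lift to $Y_G$, and this lift pulls $E$ back to $e^{-1}(0)$.

\subsection{Loops crossing the exceptional divisor} \hfill

\begin{lemma}
\label{lemma crossing}
Let $\ell$ be a piecewise smooth loop in $Y_G(\R)$ which meets $E(\R)$ exactly twice, transversally, at points lying over $(o,0)$. Suppose that the projections to $Y(\R)$ of the two resulting arcs have classes $g$ and $g^{-1}$, where $g \notin P$. Then $\ell$ is not null-homotopic.
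\end{lemma}

\begin{proof}
Consider the pointed covering of $S(\R)^2$ that corresponds to the subgroup $P$. Let $M \to Y(\R)$ and $M_G \to Y_G(\R)$ be its pullbacks, and let $\tilde o \in M$ be the base point over $o$. By Proposition \ref{proposition hypersurface}, the covering $M$ has a section over $\sN$ through $\tilde o$. Since $E(\R)$ projects into $\sN$, we get a section of $M_G$ over $E(\R)$. Its image $E'$ is a compact hypersurface of the manifold $M_G$.

The image of $\ell$ in $S(\R)^2$ is null-homotopic. So $\ell$ lifts to a closed loop $\ell'$ in $M_G$ whose first crossing lies over $\tilde o$, hence on $E'$. Since $g \notin P$, the second crossing lies over a different point of the fiber of $M$ above $o$. It is therefore not on $E'$. Thus $\ell'$ has intersection number $1$ with $E'$ modulo $2$, and it is not null-homotopic. A null-homotopy of $\ell$ would lift to one of $\ell'$.
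\end{proof}

\section{The two rational curves associated with a word}
\label{section curves}

\subsection{The curves and their real loci} \hfill

Let $w \in F$ and put $a = (w,1) \in F \times F$. Let $c_w: \P^1 \to Y$ and $e_\tau: \P^1 \to \P^1$ be the morphisms given on $\A^1$ by
\[
c_w(s) = \theta_a(s)\, o, \qquad e_\tau(s) = s(s - \tau).
\]
Since $e_\tau$ is monic, these maps form a morphism $\P^1 \times \A^1 \to \P^1$ as $\tau$ varies. By \eqref{equation theta}, $c_w$ is equal to $o$ modulo $s^2$ and also modulo $s(s-1)$. So $(c_w,e_0)$ and $(c_w,e_1)$ are admissible.

\begin{definition}
For $i = 0,1$, let $f_{w,i}: \P^1 \to Y_G$ be the lift of $(c_w,e_i)$.
\end{definition}

\begin{proposition}
\label{proposition real}
The loop $f_{w,0}: \P^1(\R) \to Y_G(\R)$ is null-homotopic. If $w \neq 1$ in $G$, the loop $f_{w,1}: \P^1(\R) \to Y_G(\R)$ is not null-homotopic.
\end{proposition}

\begin{proof}
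The pair $(c_w,e_0)$ is the composite of $s \mapsto s^2$ with an admissible pair. So $f_{w,0}$ factors through $s \mapsto s^2$, and its real loop factors through an interval. The morphism $f_{w,1}$ pulls $E$ back to the reduced divisor $\{0,1\}$. The second assertion thus follows from Lemma \ref{lemma arcs}, Lemma \ref{lemma crossing} and \eqref{equation Mihailova}.
\end{proof}

\subsection{Sliding a crossing along the hypersurface} \hfill

Let $(s,s')$ be the coordinates on $J_1 \subset \P^1 \times \P^1$, where $s = \pr$. We write $\lambda$ for the parameter of a homotopy. Our homotopies will be given by polynomial formulas where $s \neq \infty$. The following lemma extends them over $s = \infty$.

\begin{lemma}
\label{lemma extension}
Let $\Phi: \A^3 \to Y^\circ$ be a morphism with $\Phi(s,\lambda,0) = c_w(s)$. There is an integer $N$ with the following property. If a regular function $\beta$ on $J_1 \times \A^1$ vanishes to order at least $N$ along $s = \infty$, then $\Phi(s,\lambda,\beta)$ extends to a morphism $J_1 \times \A^1 \to Y$.
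\end{lemma}

\begin{proof}
Embed $Y$ in a projective space. The complement of $Y^\circ$ in $\A^8$ has codimension $2$. So on $Y^\circ$ the embedding is given by polynomials $\psi_i$ that have no common zero there. We can write
\[
\psi_i(\Phi(s,\lambda,b)) = \psi_i(c_w(s)) + b\, \chi_i(s,\lambda,b)
\]
with polynomials $\chi_i$. Let $N$ exceed the degrees of all the $\chi_i$ in $s$. Then each $\beta\, \chi_i(s,\lambda,\beta)$ is regular near the divisor $s = \infty$ and vanishes on it.

Let $k_0 \geq 0$ be the largest degree of the polynomials $\psi_i(c_w(s))$. The functions $s^{-k_0} \psi_i(\Phi(s,\lambda,\beta))$ are regular near $s = \infty$, and one of them restricts to a nonzero constant there. They extend the map to a morphism into the projective space. It takes values in $Y$ by density.
\end{proof}

\begin{theorem}
\label{theorem sliding}
If $w = 1$ in $G$, then $f_{w,0} \circ \pr$ and $f_{w,1} \circ \pr$ are joined by a chain of naive homotopies $J_1 \times \A^1 \to Y_G$.
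\end{theorem}

\begin{proof}
By the uniqueness of lifts, it suffices to join $(c_w,e_0)$ to $(c_w,e_1)$ by a chain of admissible morphisms $J_1 \times \A^1 \to Y \times \P^1$. For an integer $N$ to be chosen below, put
\[
\beta_\tau = s \left( \frac{\tau - s'}{s - s'} \right)^{N+1}.
\]
The fraction is a regular function on $J_1$, polynomial in $\tau$, which vanishes along $s = \infty$. Hence $\beta_\tau$ is regular and vanishes to order at least $N$ along $s = \infty$. The fraction equals $1 - (s-\tau)/(s-s')$, and $1/(s-s')$ is regular on $J_1$. Therefore
\begin{equation}
\label{equation beta}
\beta_\tau \equiv s \quad \bmod s(s-\tau).
\end{equation}

We will use finitely many homotopies whose $Y$-components have the form $\Phi(s,\lambda,\beta)$. Here $\beta$ is one of $\beta_0$, $\beta_\lambda$, $\beta_1$, and $\Phi$ is as in Lemma \ref{lemma extension} and does not depend on $N$. We take $N$ so large that all of them extend to $J_1 \times \A^1$. Since $e_\tau(\infty) = \infty$, admissibility has to be checked only where $s \neq \infty$.

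\emph{Step 1.} Consider
\[
\big(\theta_{a^{-1}}(\lambda \beta_0)\, c_w(s),\ e_0(s)\big).
\]
Since $s$ divides $\beta_0$, the first component equals $o$ modulo $s^2$, by \eqref{equation theta}. So this homotopy is admissible. It joins $(c_w,e_0)$ to $(\theta_{a^{-1}}(\beta_0)\, c_w,\, e_0)$.

\emph{Step 2.} Consider
\[
\big(\theta_{a^{-1}}(\beta_\lambda)\, c_w(s),\ e_\lambda(s)\big).
\]
Modulo $s(s-\lambda)$, the first component equals $\theta_{a^{-1}}(s)\, \theta_a(s)\, o = o$, by \eqref{equation beta}. So this homotopy is admissible as well. For $g \in F \times F$, put
\[
h_g = \theta_g(\beta_1)\, c_w(s).
\]
The first two steps together join $(c_w,e_0)$ to $(h_{a^{-1}}, e_1)$.

\emph{Step 3.} Let $g \in F \times F$ and $1 \leq j \leq l$. Consider
\[
\big(\theta_{p_j}(\lambda \beta_1)\, h_g + \nu_j(\lambda \beta_1) - \lambda\, \nu_j(\beta_1),\ e_1(s)\big).
\]
At $\lambda = 0$ this is $(h_g,e_1)$, and at $\lambda = 1$ it is $(h_{p_j g},e_1)$. The divisor $e_1 = 0$ is the disjoint union of $s = 0$ and $s = 1$. On $s = 0$ we have $\beta_1 = 0$, and the first component is $o$. On $s = 1$ we have $\beta_1 = 1$, $h_g = o$ and $\nu_j(\beta_1) = 0$. There the first component is
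\[
\theta_{p_j}(\lambda)\, o + \nu_j(\lambda) = \delta_j(\lambda),
\]
which lies in $\Lambda \subset Z$. So the homotopy is admissible.

Finally, $w = 1$ in $G$ means that $a^{-1} \in P$, by \eqref{equation Mihailova}. Thus $a^{-1}$ is a product of elements $p_j$; we fix such an expression before choosing $N$. Applying Step 3 once for each factor joins $(c_w,e_1)$ to $(h_{a^{-1}},e_1)$.
\end{proof}

\section{The main theorem and the word problem}
\label{section main}

\subsection{Proof of the main theorem} \hfill

We need one more topological fact. The manifold $Y_G(\R)$ is connected, being a blow-up of a connected manifold. Put
\[
\Gamma = \pi_1\big((Y_G \times \P^m)(\R)\big) = \pi_1(Y_G(\R)) \times \Z/2.
\]

\begin{lemma}
\label{lemma free product}
Let $f: \P^1 \to Y_G$ be a morphism, and let $X(f)$ be the blow-up of $Y_G \times \P^m$ along the image of $(f,\iota)$. Then $\pi_1(X(f)(\R))$ is a free product of two nontrivial groups if and only if the loop $f: \P^1(\R) \to Y_G(\R)$ is null-homotopic.
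\end{lemma}

\begin{proof}
The real locus of the center is a circle. Let $u \in \Gamma$ be its homotopy class. The real conic is null-homotopic in $\P^m(\R)$. So $u = 1$ if and only if the real loop of $f$ is null-homotopic.

The manifold $X(f)(\R)$ is obtained by removing a tubular neighborhood of this circle and gluing in a mapping cylinder. The map in question is the double covering from the normal sphere bundle to the projectivized normal bundle. The codimension is at least $3$. Hence the complement of the circle has fundamental group $\Gamma$, and the sphere bundle has fundamental group $\Z$. The projectivized bundle has fundamental group $\Z \times \Z/2$, where the second factor comes from the fiber. By van Kampen's theorem,
\[
\Pi := \pi_1(X(f)(\R)) = \langle \Gamma, \epsilon \mid \epsilon^2 = 1,\ \epsilon u = u \epsilon \rangle.
\]
The group $\Gamma$ is a retract of $\Pi$, so it embeds in $\Pi$. If $u = 1$, then $\Pi = \Gamma * \Z/2$.

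Suppose that $u \neq 1$ and that $\Pi = \Pi_1 * \Pi_2$. In a free product, an element of finite order is conjugate into a factor. Moreover, the centralizer of a nontrivial element of a factor is contained in that factor \cite[Section 4.1]{MKS}. After conjugating and renumbering, we may assume that $\Pi_1$ contains the central subgroup $\Z/2$ of $\Gamma$. Then $\Gamma \subset \Pi_1$. Since $\epsilon$ commutes with $u \neq 1$, also $\epsilon \in \Pi_1$. Hence $\Pi_2$ is trivial.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem intro precise}]
The variety $Y_G$ does not depend on $w$, and we fix equations for it once and for all. The morphism $c_w$ is computed from $w$ by composing shears. The lifts $f_{w,i}$ are then computed by substitution and cancellation of common factors. This is the required algorithm.

Assume $(a)$. Since $\pr: J_1 \to \P^1$ is an equivalence, Theorem \ref{theorem sliding} shows that $f_{w,0} = f_{w,1}$ in $\sH(\Q)$. The variety $Y_G$ is $\A^1$-connected by \ref{F connected}. So Corollary \ref{corollary graphs} shows that $X_{w,0} \cong X_{w,1}$ in $\sH(\Q)$. Base change to $K$ gives $(b)$ and $(c)$.

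Condition $(b)$ implies $(a)$ by \ref{F real} and Proposition \ref{proposition real}. Condition $(c)$ implies $(d)$ by \ref{F real}. Finally, suppose that $w \neq 1$ in $G$. By Proposition \ref{proposition real} and Lemma \ref{lemma free product}, the group $\pi_1(X_{w,0}(\R))$ is a nontrivial free product, while $\pi_1(X_{w,1}(\R))$ is not. So $(d)$ implies $(a)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem intro main}]
Let $G$ be a finitely presented group with unsolvable word problem \cite{Novikov, Boone}, and put $m = n - 9 \geq 4$. The varieties $X_{w,0}$ and $X_{w,1}$ are blow-ups of the fixed rational variety $Y_G \times \P^m$ along smooth rational curves. They are smooth, projective and rational of dimension $n$. Equations for them can be computed from $w$ by elimination. By Theorem \ref{theorem intro precise}, deciding whether they are $\A^1$-weakly equivalent over $\Q$, or over any other formally real field, amounts to deciding whether $w = 1$ in $G$.
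\end{proof}

\subsection{The word problem in \texorpdfstring{$\A^1$}{A1}-fundamental groups} \hfill

The subvarieties $Y \times \{1\}$ and $Y \times \{-1\}$ miss the center of the blow-up, so we regard them as subvarieties of $Y_G$. We take $(o,1)$ as the base point. The morphism $t \mapsto (o,t)$ is admissible, and its lift is a path between $(o,1)$ and $(o,-1)$. By Lemma \ref{lemma loops}, the naive loops $s \mapsto (\theta_g(s)\, o, \pm 1)$ define two homomorphisms
\[
\varphi_+,\, \varphi_-: F \times F \to \piA_1(Y_G)(\Q),
\]
where the second is transported to the base point along this path.

\begin{proposition}
\label{proposition equalizer}
For $g \in F \times F$, one has $\varphi_+(g) = \varphi_-(g)$ if and only if $g \in P$.
\end{proposition}

\begin{proof}
Scaling $\nu_j$ to zero shows that the naive loop $\delta_j$ is homotopic to $s \mapsto \theta_{p_j}(s)\, o$ with fixed end points. The morphism $(s,t) \mapsto (\delta_j(s),t)$ is admissible, because $\Lambda \subset Z$. Its lift $\A^2 \to Y_G$ restricts to the chosen path on $s = 0$ and on $s = 1$. On $t = \pm 1$ it restricts to the loops $(\delta_j, \pm 1)$. Hence $\varphi_+(p_j) = \varphi_-(p_j)$, and the two homomorphisms agree on $P$.

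Conversely, let $g \notin P$. The real realization of $\varphi_-(g)^{-1} \varphi_+(g)$ is a loop which meets $E(\R)$ exactly when it passes through $t = 0$ on the chosen path. This happens twice, transversally, and the two resulting arcs have classes $g$ and $g^{-1}$. By Lemma \ref{lemma crossing}, the loop is not null-homotopic.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem intro word}]
Take $X = Y_G$, where $G$ has unsolvable word problem. Consider the subgroup of $\piA_1(X)(\Q)$ generated by the $2r$ elements $\varphi_\pm(x_i,1)$. The element $\varphi_-(w,1)^{-1} \varphi_+(w,1)$ is an explicit word in these generators. By Proposition \ref{proposition equalizer} and \eqref{equation Mihailova}, it is trivial if and only if $w = 1$ in $G$.
\end{proof}

\end{document}
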